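\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Refined Strichartz for the wave equation]{A short proof of the refined Strichartz inequality for the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The refined Strichartz inequality for the wave equation (Harris) is proved by alternating the Bourgain--Demeter decoupling theorem with H\"older's inequality. No wave packet decomposition, pigeonholing or Lorentz rescaling is needed. The multilinear version and the associated decay of conical averages follow from the same estimate.
\end{abstract}

\maketitle

\section{Introduction}
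Let $d\geq 2$. For waves of unit frequency, written as
\[ Ef(x,t)=\int_{1\leq|\xi|\leq 2}e^{2\pi i(\langle\xi,x\rangle+|\xi|t)}f(\xi)\,d\xi, \]
the Strichartz inequality \cite{strichartz} reads $\|Ef\|_{L^q(\mathbb{R}^{d+1})}\lesssim\|f\|_2$, with $q=\frac{2(d+1)}{d-1}$. Harris \cite[Theorem~3.2]{harris} refined it to
\begin{equation}\label{refined}
\|Ef\|_{L^q(Y)}\leq C_\epsilon R^\epsilon\sigma^{-\gamma}\|f\|_2,\qquad \gamma=\frac12-\frac1q,
\end{equation}
for unions $Y$ of $R^{1/2}$-cubes in a ball of radius $R$, when the cubes carry comparable shares of the norm and lie $\sim\sigma$ to a slab. This note gives a simpler proof of \eqref{refined} at full strength. The precise statement is Theorem~\ref{main}.

The Schr\"odinger analogue of \eqref{refined} is due to Du, Guth, Li and Zhang \cite{dgl,dglz}. Their argument, adapted to the cone in \cite{harris}, splits $Ef$ into wave packets at an intermediate scale and pigeonholes until each piece can be rescaled to fit an inductive hypothesis. It then applies the decoupling theorem \cite{bd} and counts incidences. A cleaner route, explained for the paraboloid by Demeter \cite{demeter}, passes through the refined decoupling theorem of Guth, Iosevich, Ou and Wang \cite{giow}, which was found independently by Du and Zhang; versions for cones in $\mathbb{R}^3$ are in \cite{harris3,ggghmw}. The proofs of refined decoupling in these papers still use wave packets, pigeonholing and rescaling, and Demeter's deduction pigeonholes again.

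Here \eqref{refined} is obtained by substituting $w=|Ef|^{q-2}\chi_Y$ in
\begin{equation}\label{weightedsup}
\int_{B(0,R)}|Ef|^2w\leq C_\epsilon R^\epsilon\|f\|_2^2\,\sup_T\|w\|_{L^r(T)},\qquad r=\frac{d+1}{2},
\end{equation}
where $T$ runs over tubes of width $R^{1/2}$ around light rays. For convex hypersurfaces of nonzero curvature, this inequality is due to Carbery, Iliopoulou and Wang \cite[Theorem~1.2]{ciw}, who derived it from refined decoupling; see \cite{clpy} for curves. Both the formulation and the use of powers of $|Ef|$ as weights come from those papers.

The contribution of this note is a direct proof of \eqref{weightedsup} from ordinary decoupling. It rests on two properties of the quantity
\[ \int\big(|F|^q*\Phi\big)^{2/q}\big(w^r*\Phi\big)^{1/r}. \]
First, it can only increase when $\Phi$ is convolved with a probability density. Second, once $\Phi$ is spread along a long enough tube, it decouples into smaller caps. So the tube is lengthened and the caps are shrunk in turn, $O(1/\epsilon)$ times, after which Bernstein's inequality applies. The tubes keep the width $R^{1/2}$ throughout, also in the flat direction of the cone, so the mismatch between planks and cubes that had to be overcome in \cite{harris} does not arise.

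The first property is classical, and underlies the heat flow proof of H\"older's inequality (see \cite{bcct}). Changing the weight in a decoupling inequality by Minkowski's inequality is also standard \cite[Section~4]{guide}. The idea of gaining from decoupling on small regions at successive scales goes back to \cite{dgl}.

The proof occupies Sections~\ref{weightedsection} and~\ref{linearsection}, and decoupling is the only substantial result quoted in it. Sections~\ref{multilinearsection} and~\ref{decaysection} are not needed for it; they recover the multilinear inequality and the lower bound for the decay of conical averages from \cite{harris}.

\subsection{Notation}
The exponents $q$, $r$ and $\gamma$ are fixed as above, so that
\[ \frac2q+\frac1r=1,\qquad (q-2)r=q,\qquad \gamma=\frac1{2r}=\frac{1}{d+1}. \]
The truncated cone is $\Gamma=\{(\xi,|\xi|):1\leq|\xi|\leq2\}$. Always $R\geq1$, and $f\in L^2(\mathbb{R}^d)$ is supported in $\{1\leq|\xi|\leq 2\}$. Implicit constants may depend on $d$ and $\epsilon$. Lattice cubes are half-open. A \emph{tube} with parameter $\omega\in S^{d-1}$ is a set
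\[ T=\big\{(x,t): x+t\omega\in x_0+[0,R^{1/2})^d\big\},\qquad x_0\in\mathbb{R}^d. \]
Its axis is normal to $\Gamma$ at $(\omega,1)$. As in \cite{harris}, $A$ is the orthogonal map of $\mathbb{R}^{d+1}$ which fixes $e_1,\dots,e_{d-1}$, sends $(e_{d+1}+e_d)/\sqrt2$ to $e_d$, and sends $(e_{d+1}-e_d)/\sqrt2$ to $e_{d+1}$.

\section{Weighted extension inequality for the cone}\label{weightedsection}
The decoupling theorem for the cone is as follows.

\begin{theorem}[{\cite[Theorem~1.2]{bd}}]\label{decoupling}
Let $\delta\in(0,1)$, and divide the $\delta$-neighbourhood of $\Gamma$ into sectors according to a partition of $S^{d-1}$ into caps of diameter $\sim\delta^{1/2}$. If $\widehat{G_j}$ is supported in the $j$-th sector, then for every $\epsilon>0$,
\begin{equation}\label{dec}
\Big\|\sum_jG_j\Big\|_q^2\lesssim\delta^{-\epsilon}\sum_j\|G_j\|_q^2.
\end{equation}
\end{theorem}

As usual, the sectors may be enlarged by a constant factor. To be precise, let
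\[ \Gamma(\omega,\rho)=\big\{(\xi,s):\tfrac12\leq|\xi|\leq3,\ \big|\xi/|\xi|-\omega\big|\leq\rho,\ \big|s-|\xi|\big|\leq\rho^2\big\}, \]
and fix $C\geq 1$. Then \eqref{dec} holds with $\delta=\rho^2\leq 1$ whenever $\supp\widehat{G_j}\subseteq\Gamma(\omega_j,C\rho)$ and the points $\omega_j\in S^{d-1}$ lie in distinct cubes of the lattice $\rho\mathbb{Z}^d$. Indeed, if $\rho\gtrsim1$ there are only $O(1)$ terms. Otherwise, a smooth partition of unity in $|\xi|$ and a dilation reduce to $1\leq|\xi|\leq2$. Split the $\omega_j$ into $O(1)$ sets which are $10C\rho$-separated, enlarge each to a maximal such set, and apply Theorem~\ref{decoupling} to its Voronoi cells.

The next proposition implies \eqref{weightedsup}. The coefficients $c_T$ are recorded only for use in Section~\ref{multilinearsection}.

\begin{proposition}\label{weighted}
Fix $\epsilon>0$, a function $f$, and a ball $B\subseteq\mathbb{R}^{d+1}$ of radius $R$. There is a countable family of tubes $T$ with parameters in $\Sigma=\{\xi/|\xi|:\xi\in\supp f\}$, and there are numbers $c_T\geq0$, such that
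\[ \sum_Tc_T\lesssim R^\epsilon\|f\|_2^2\qquad\text{and}\qquad \int|Ef|^2w\leq\sum_Tc_T\|w\|_{L^r(T)} \]
for every measurable $w\geq0$ supported in $B$.
\end{proposition}

\begin{proof}
By modulating $f$, assume that $B=B(0,R)$. Fix an integer $m\geq1/\epsilon$, and let $K=\lfloor R^{1/(2m+2)}\rfloor$ and $\rho_l=K^{-l}$. Then
\begin{equation}\label{scales}
\rho_lR^{-1/2}\leq\rho_{l+1}^2\quad(0\leq l<m),\qquad R^{-1}\leq\rho_m^2\lesssim R^{\epsilon-1}.
\end{equation}
For $0\leq l\leq m$, a \emph{cap of level $l$} is a nonempty intersection $\tau$ of $\Sigma$ with a cube of the lattice $\rho_l\mathbb{Z}^d$. Write $\rho_\tau=\rho_l$ and pick $\omega_\tau\in\tau$. A cap of level $l<m$ is a disjoint union of caps of level $l+1$, called its children.

Let $\eta$ be a Schwartz function on $\mathbb{R}$ with $|\eta|\geq1$ on $[-1,1]$ and $\supp\widehat\eta\subseteq[-1,1]$. Let $f_\tau$ be the restriction of $f$ to $\{\xi/|\xi|\in\tau\}$, and put
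\[ F_\tau(x,t)=\eta(t/R)Ef_\tau(x,t). \]
By Plancherel in $x$, $\|F_\tau\|_2^2\sim R\|f_\tau\|_2^2$.

Let $\psi$ be a Schwartz function on $\mathbb{R}^{d+1}$ with $\|\psi\|_q=1$, $|\psi|\gtrsim1$ on $[-1,1]^{d+1}$ and $\supp\widehat\psi\subseteq B(0,1/2)$. Define
\[ L_\tau(x,t)=R^{-1/2}(x+t\omega_\tau,\ \rho_\tau t),\qquad \psi_\tau=\psi\circ L_\tau,\qquad \phi_\tau=|\det L_\tau|\,|\psi_\tau|^q. \]
Thus $\phi_\tau$ is a probability density adapted to a piece of tube of length $R^{1/2}/\rho_\tau$. If $\tau_0\supseteq\dots\supseteq\tau_l=\tau$ are the ancestors of $\tau$, one from each level, set
\[ \Phi_\tau=\phi_{\tau_0}*\dots*\phi_{\tau_l},\qquad I(\tau)=\int\big(|F_\tau|^q*\Phi_\tau\big)^{2/q}\big(w^r*\Phi_\tau\big)^{1/r}. \]

\emph{Decoupling.} If $\theta$ is $\tau$ or a child of $\tau$, then for every $z\in\mathbb{R}^{d+1}$,
\begin{equation}\label{support}
F_\theta\,\psi_\tau(z-\cdot)\ \text{ has Fourier support in }\ \Gamma(\omega_\theta,C\rho_\theta),
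\end{equation}
where $C$ depends only on $d$. To see this, note that frequencies $(\xi,s)$ of the first factor and $(\zeta,\lambda)$ of the second satisfy $1\leq|\xi|\leq2$ and
\[ \frac{\xi}{|\xi|}\in\overline\theta,\qquad \big|s-|\xi|\big|\leq R^{-1},\qquad |\zeta|\leq\tfrac12R^{-1/2},\qquad |\lambda-\langle\zeta,\omega_\tau\rangle|\leq\rho_\tau R^{-1/2}. \]
So $\frac12\leq|\xi+\zeta|\leq 3$, the direction of $\xi+\zeta$ is within $O(\rho_\theta)$ of $\omega_\theta$, and
\[ |\xi+\zeta|=|\xi|+\Big\langle\zeta,\frac{\xi}{|\xi|}\Big\rangle+O(R^{-1})=s+\lambda+O(\rho_\tau R^{-1/2}). \]
The error is $O(\rho_\theta^2)$ by \eqref{scales}, which proves \eqref{support}.

Let $\tau$ have level less than $m$. Applying \eqref{dec} to the functions in \eqref{support} gives the pointwise inequality
\[ \big(|F_\tau|^q*\phi_\tau\big)^{2/q}\lesssim R^{\epsilon/m}\sum_{\theta}\big(|F_\theta|^q*\phi_\tau\big)^{2/q}, \]
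where $\theta$ runs over the children of $\tau$. By Minkowski's inequality in $L^{q/2}$, this remains true when $\phi_\tau$ is convolved on both sides with any probability density. In particular,
\begin{equation}\label{pointwise}
\big(|F_\tau|^q*\Phi_\tau\big)^{2/q}\lesssim R^{\epsilon/m}\sum_{\theta}\big(|F_\theta|^q*\Phi_\tau\big)^{2/q}.
\end{equation}

\emph{Iteration.} For $u,v\geq0$ and a probability density $\phi$, H\"older's inequality gives $(u^{2/q}v^{1/r})*\phi\leq(u*\phi)^{2/q}(v*\phi)^{1/r}$, and so
\begin{equation}\label{holder}
\int u^{2/q}v^{1/r}\leq\int(u*\phi)^{2/q}(v*\phi)^{1/r}.
\end{equation}
Since $\Phi_\theta=\Phi_\tau*\phi_\theta$ for each child $\theta$ of $\tau$, \eqref{pointwise} and \eqref{holder} yield
\[ I(\tau)\lesssim R^{\epsilon/m}\sum_\theta\int\big(|F_\theta|^q*\Phi_\tau\big)^{2/q}\big(w^r*\Phi_\tau\big)^{1/r}\leq R^{\epsilon/m}\sum_\theta I(\theta). \]
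There are $O(1)$ caps of level $0$, and \eqref{holder} also gives $\int|F_\tau|^2w\leq I(\tau)$. After $m$ steps, therefore,
\begin{equation}\label{iterated}
\int|Ef|^2w\lesssim\sum_{\tau\text{ of level }0}I(\tau)\lesssim R^\epsilon\sum_{\theta\text{ of level }m}I(\theta).
\end{equation}

\emph{The last level.} Fix $\theta$ of level $m$, with ancestors $\tau_0,\dots,\tau_m=\theta$, and let $V=|\det L_\theta|^{-1}$. Since $|\omega_\theta-\omega_{\tau_l}|+\rho_\theta\lesssim\rho_l$, one has $|L_\theta z|\lesssim|L_{\tau_l}z|$. Hence $1+|L_\theta(z_0+\dots+z_m)|\lesssim\prod_l(1+|L_{\tau_l}z_l|)$, and for every $N$,
\begin{equation}\label{kernel}
(1+|L_\theta z|)^N\Phi_\theta(z)\lesssim_N\big\|(1+|L_\theta\cdot|)^N\phi_\theta\big\|_\infty\prod_{l<m}\big\|(1+|L_{\tau_l}\cdot|)^N\phi_{\tau_l}\big\|_1\lesssim_N V^{-1}.
\end{equation}
Tile $\mathbb{R}^{d+1}$ by the sets $P_j=L_\theta^{-1}(j+[0,1)^{d+1})$, $j\in\mathbb{Z}^{d+1}$. Each has volume $V$ and lies in a tube $T_{\theta,j}$ with parameter $\omega_\theta$. Put
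\[ a_j=\|F_\theta\|_{L^q(P_j)}^2,\qquad b_j=\|w\|_{L^r(P_j)},\qquad \kappa_j=(1+|j|)^{-d-2}. \]
By \eqref{kernel} with $N$ large, and the subadditivity of the powers $2/q$ and $1/r$, the two factors in the integrand of $I(\theta)$ are $\lesssim V^{-2/q}(\kappa*a)_i$ and $\lesssim V^{-1/r}(\kappa*b)_i$ on $P_i$. Thus
\begin{equation}\label{last}
I(\theta)\lesssim\sum_i(\kappa*a)_i(\kappa*b)_i\leq\sum_j(\kappa*\kappa*a)_j\,\|w\|_{L^r(T_{\theta,j})}.
\end{equation}

It remains to sum the coefficients, which do not depend on $w$. The function $G_j=F_\theta\,\psi_\theta(L_\theta^{-1}j-\cdot)$ satisfies $|G_j|\gtrsim|F_\theta|$ on $P_j$. By \eqref{support}, its Fourier support has measure $\lesssim\rho_m^{d+1}$. Bernstein's inequality (that is, Hausdorff--Young and H\"older) gives
\[ a_j\lesssim\|G_j\|_q^2\lesssim\rho_m^{(d+1)/r}\|G_j\|_2^2=\rho_m^2\|G_j\|_2^2. \]
Since $\kappa$ is summable and $\sum_j|\psi(j-\cdot)|^2\lesssim1$,
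\[ \sum_j(\kappa*\kappa*a)_j\lesssim\rho_m^2\|F_\theta\|_2^2\sim\rho_m^2R\|f_\theta\|_2^2\lesssim R^\epsilon\|f_\theta\|_2^2. \]
As $\sum_\theta\|f_\theta\|_2^2=\|f\|_2^2$, inserting \eqref{last} in \eqref{iterated} proves the proposition with $2\epsilon$ in place of $\epsilon$.
\end{proof}

\section{Linear refined Strichartz inequality}\label{linearsection}
The following is Theorem~3.2 of \cite{harris}.

\begin{theorem}\label{main}
Let $d\geq2$, and let $f\in L^2(\mathbb{R}^d)$ be supported in $\{1\leq|\xi|\leq2,\ \xi_d\geq0\}$. Let $Y$ be a union of cubes $Q$ of the lattice $R^{1/2}A^*\mathbb{Z}^{d+1}$, contained in a ball of radius $R$. Assume that the numbers $\|Ef\|_{L^q(Q)}$, $Q\subseteq Y$, agree up to a factor of $2$, and that each slab
\[ A^*\big(\mathbb{R}^d\times[jR^{1/2},(j+1)R^{1/2})\big),\qquad j\in\mathbb{Z}, \]
which meets $Y$ contains $\sim\sigma$ of these cubes. Then for every $\epsilon>0$,
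\[ \|Ef\|_{L^q(Y)}\leq C_\epsilon R^\epsilon\sigma^{-\gamma}\|f\|_2. \]
\end{theorem}

\begin{proof}
Let $W=\int_Y|Ef|^q$, which is finite, and assume $W>0$. If $J$ slabs meet $Y$, then each cube contributes $\sim W/(J\sigma)$ to $W$.

Let $T$ be a tube whose parameter satisfies $\omega_d\geq0$. On a slab, $t-x_d$ is constant up to $O(R^{1/2})$. On $T$, it equals $(1+\omega_d)t$ plus a constant, up to $O(R^{1/2})$. So $T$ meets each slab in a set of diameter $O(R^{1/2})$. It therefore meets $O(J)$ cubes of $Y$, and
\[ \int_{Y\cap T}|Ef|^q\lesssim W/\sigma. \]
Proposition~\ref{weighted} with $w=|Ef|^{q-2}\chi_Y$, for which $w^r=|Ef|^q\chi_Y$, now gives
\[ W\lesssim R^\epsilon\|f\|_2^2\,(W/\sigma)^{1/r}. \]
Dividing by $W^{1/r}$ and taking square roots proves the theorem.
\end{proof}

\begin{remark}
The count of cubes along a tube is the one used in \cite[Section~4]{demeter}, and it is the only place where the structure of $Y$ enters. The conclusion holds for any measurable subset $Y$ of a ball of radius $R$ such that no tube with parameter in $\Sigma$ carries more than a fraction $1/\sigma$ of $\int_Y|Ef|^q$.
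\end{remark}

\section{Multilinear refined Strichartz inequality}\label{multilinearsection}
The multilinear inequality \cite[Theorem~4.2]{harris} also follows from Proposition~\ref{weighted} without pigeonholing. As in \cite{dglz,harris,demeter}, the additional input is the multilinear Kakeya inequality.

\begin{theorem}[{\cite[Theorem~5.1]{bct}}]\label{kakeya}
Let $2\leq k\leq n$, $\nu>0$ and $p>\frac k{k-1}$. Let $\mathbb{T}_1,\dots,\mathbb{T}_k$ be finite families of cylinders of radius $\delta$ in $\mathbb{R}^n$, whose unit directions satisfy $|v_1\wedge\dots\wedge v_k|\geq\nu$ whenever one is taken from each family. Then
\[ \int\prod_{i=1}^k\Big(\sum_{T\in\mathbb{T}_i}\chi_T\Big)^{p/k}\leq C(n,\nu,p)\,\delta^n\prod_{i=1}^k|\mathbb{T}_i|^{p/k}. \]
\end{theorem}

By scaling, the cylinders may be infinitely long. By repeating cylinders and passing to a limit, the families may be countable and carry weights $c_T\geq0$, with $|\mathbb{T}_i|$ replaced by $\sum_{T\in\mathbb{T}_i} c_T$. Write $\mathbf{n}(\xi)=2^{-1/2}(-\xi/|\xi|,1)$ for the unit normal to $\Gamma$.

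\begin{theorem}
Let $2\leq k\leq d+1$, and suppose that $|\mathbf{n}(\xi_1)\wedge\dots\wedge \mathbf{n}(\xi_k)|\geq\nu>0$ for all $\xi_i\in\supp f_i$. Let $Y\subseteq B(0,R)$ be a union of $N$ cubes $Q$ of the lattice $R^{1/2}A^*\mathbb{Z}^{d+1}$. Assume that for each $i$ the numbers $\|Ef_i\|_{L^q(Q)}$, $Q\subseteq Y$, agree up to a factor of $2$. Then for every $\epsilon>0$,
\[ \Big\|\prod_{i=1}^k|Ef_i|^{1/k}\Big\|_{L^q(Y)}\leq C_{\epsilon,\nu}R^\epsilon N^{-\frac{(k-1)\gamma}{k}}\prod_{i=1}^k\|f_i\|_2^{1/k}. \]
\end{theorem}

\begin{proof}
Assume that $\|f_i\|_2=1$ and $W_i:=\int_Y|Ef_i|^q>0$. Apply Proposition~\ref{weighted} to $f_i$, normalise the coefficients to have sum $1$, and let $M_i(Q)$ be the sum of the coefficients of the tubes meeting $Q$. By Jensen's inequality, for $w\geq 0$ supported in $Y$,
\[ \int|Ef_i|^2w\lesssim R^\epsilon\Big(\sum_{Q\subseteq Y}M_i(Q)\int_Qw^r\Big)^{1/r}. \]
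The choice $w=\chi_Q$ shows that $M_i(Q)>0$. Let $g_i$ be the geometric mean of $M_i(Q)$ over $Q\subseteq Y$, and take $w=M_i(Q)^{-1/r}|Ef_i|^{q-2}$ on each $Q$. By the inequality of arithmetic and geometric means,
\[ W_i\,g_i^{-1/r}\leq\frac{W_i}{N}\sum_{Q\subseteq Y}M_i(Q)^{-1/r}\lesssim R^\epsilon W_i^{1/r}, \]
so that $\|Ef_i\|_{L^q(Y)}\lesssim R^{\epsilon/2}g_i^\gamma$.

The cubes meeting a given tube lie in a parallel cylinder of radius $O(R^{1/2})$. Hence for $p>\frac k{k-1}$, the inequality of means and Theorem~\ref{kakeya} give
\[ N\prod_{i=1}^kg_i^{p/k}\leq\sum_{Q\subseteq Y}\prod_{i=1}^kM_i(Q)^{p/k}\lesssim_{\nu,p}1. \]
Therefore $\prod_i\|Ef_i\|_{L^q(Y)}^{1/k}\lesssim_{\nu,p} R^{\epsilon/2}N^{-\gamma/p}$. Since $N\lesssim R^{(d+1)/2}$, the theorem follows from H\"older's inequality, with $p$ close enough to $\frac k{k-1}$.
\end{proof}

\section{Decay of conical averages}\label{decaysection}
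For a positive measure $\mu$ on the unit ball of $\mathbb{R}^{d+1}$, let $\|\mu\|$ be its mass and let $c_\alpha(\mu)=\sup_{z,\rho}\rho^{-\alpha}\mu(B(z,\rho))$. The next bound is \cite[Corollary~5.1]{harris}, and was later improved in \cite{harris2}. The duality argument is standard.

\begin{corollary}
For $\alpha\in(0,d+1]$, $\epsilon>0$ and $R\geq1$,
\[ \int_{1\leq|\xi|\leq2}\big|\widehat\mu(R\xi,R|\xi|)\big|^2\,d\xi\lesssim\|\mu\|\,c_\alpha(\mu)\,R^{\epsilon-\left(\alpha-1+\frac{d-\alpha}{d+1}\right)}. \]
\end{corollary}

\begin{proof}
Fix a smooth probability density $h$ supported in $B(0,1/100)$, so that $|\widehat h|\geq1/2$ on $\Gamma$. Let $w(z)=\int h(z-Ry)\,d\mu(y)$. Then $w$ is supported in $B(0,2R)$, $\int w=\|\mu\|$, and $|\widehat\mu(R\,\cdot)|\leq2|\widehat w|$ on $\Gamma$. Also $w\lesssim c_\alpha(\mu)R^{-\alpha}$, and $w$ has integral $\lesssim c_\alpha(\mu)R^{-\alpha/2}$ over any ball of radius $R^{1/2}$. The part of a tube inside $B(0,2R)$ is covered by $O(R^{1/2})$ such balls, so
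\[ \|w\|_{L^r(T)}\lesssim c_\alpha(\mu)R^{-\alpha+\frac{\alpha+1}{d+1}}=c_\alpha(\mu)R^{-\left(\alpha-1+\frac{d-\alpha}{d+1}\right)}. \]
By duality and Cauchy--Schwarz,
\[ \int_{1\leq|\xi|\leq2}|\widehat w(\xi,|\xi|)|^2\,d\xi=\sup_{\|f\|_2=1}\Big|\int Ef\,w\Big|^2\leq\|\mu\|\sup_{\|f\|_2=1}\int|Ef|^2w, \]
and Proposition~\ref{weighted} at radius $2R$ completes the proof.
\end{proof}

\end{document}
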